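\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\charc}{\operatorname{char}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Irreducibility of Gelfand--Graev modules over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Gelfand--Graev modules of a split reductive group over an infinite field $k$, viewed as an abstract group. Our main result is that these modules are irreducible once a central character is fixed. We prove this with arbitrary coefficients, for all groups if $k$ has positive characteristic or is algebraic over $\Q$, and for all $k$ if the group has no factor of type $A_1$. The case $k=\overline{\F}_q$ solves a problem raised by Xi.

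The result follows from a property of arbitrary representations: non-zero Whittaker vectors attached to distinct Whittaker data are linearly independent. We also deduce an analog of Kostant's classification of Whittaker modules, and an independence statement for finite reductive groups that is uniform in the coefficient field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{General results}
Let $k$ be an infinite field, $G$ the group of $k$-points of a split connected reductive group, and $Z$ its center. Let $F$ be another field. By a $G$-module we mean a module over the group algebra $F[G]$, with no continuity or finiteness assumptions.

Let $B\subset G$ be a Borel subgroup with unipotent radical $U$. A character $\psi:U\to F^\times$ is \emph{non-degenerate} if it is non-trivial on each simple root subgroup and trivial on the other root subgroups. In this case we call $(B,\psi)$ a \emph{Whittaker datum}. For a $G$-module $V$ put
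$$V^{B,\psi}:=\{v\in V \mid uv=\psi(u)v \text{ for all } u\in U\},$$
and call the elements of this space \emph{Whittaker vectors}. The \emph{Gelfand--Graev module} and its quotient with central character $\omega:Z\to F^\times$ are
$$\Gamma_\psi:=F[G]\otimes_{F[U]}\psi,\qquad \Gamma_{\psi,\omega}:=F[G]\otimes_{F[ZU]}(\omega\otimes\psi).$$

Over a finite field the complex module $\Gamma_\psi$ is multiplicity free, and the number of its constituents grows with the field, see \cite{GG,Ste}. Xi \cite[\S 4.2]{Xi} introduced the complex modules $\Gamma_\psi$ for $k=\overline\F_q$ and left their decomposition open. The paper \cite{Xi} also began the study of the modules induced from characters of $B$, and for these much is now known. The Steinberg module is irreducible, by \cite{Xi,Yan} for $k=\overline\F_q$ and by Putman and Snowden \cite{PS} for all infinite $k$. The composition factors of $F[G/B]$ for algebraically closed $k$ are found in \cite{CD,Don}. The method of \cite{PS} uses a generator that is fixed by a maximal torus, and $\Gamma_{\psi,\omega}$ has no such generator. We know of no earlier determination of the submodules of $\Gamma_\psi$ over an infinite field.

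In Theorems \ref{thm:Irr} and \ref{thm:Ind} and Corollary \ref{cor:Equiv} we assume that at least one of the following holds.
\begin{enumerate}[(a)]
\item $\charc k>0$.
\item $G$ has no simple factor of type $A_1$.
\item $k$ is algebraic over $\Q$.
\item $k=\R$ or $\C$, $F=\C$, and only continuous characters $\psi$ are considered.
\end{enumerate}

\begin{introthm}[See \S \ref{sec:Ded}]\label{thm:Irr}
The module $\Gamma_{\psi,\omega}$ is irreducible. Two such modules are isomorphic if and only if their central characters are equal and their Whittaker data are conjugate under $G$.
\end{introthm}

In particular, $\Gamma_\psi$ is irreducible if $G$ is adjoint. If $G$ is semi-simple and $F=\C$ then $\Gamma_\psi$ is a direct sum of $|Z|$ pairwise non-isomorphic irreducible modules.

It is easy to see that $\Gamma_{\psi,\omega}$ has only scalar endomorphisms. For unitary induction this kind of computation gives irreducibility, see \cite{Mac}. For algebraic induction it does not: $F[G/B]$ has only scalar endomorphisms and is reducible. We obtain Theorem \ref{thm:Irr} from the following statement.

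\begin{introthm}[See \S\S \ref{sec:p}--\ref{sec:SL2}]\label{thm:Ind}
For every $G$-module $V$, the sum of the subspaces $V^{B,\psi}$ over all Whittaker data $(B,\psi)$ is direct.
\end{introthm}

\begin{remark}
Conditions (a) and (c) cover all groups over $\overline\F_q$ and over global fields. The case that we do not settle is that of a factor of type $A_1$ over a transcendental extension of $\Q$, outside of (d). An example is $\SL_2(\Q_p)$.
\end{remark}

\subsection{Further results}
For an $F[Z]$-module $M$ let $\Gamma_\psi(M):=F[G]\otimes_{F[ZU]}(M\otimes\psi)$. The next statement is parallel to Kostant's description \cite{Kos} of Whittaker modules over a semi-simple Lie algebra, with $F[Z]$ in place of the center of the enveloping algebra.

\begin{introcor}[\S \ref{sec:Ded}]\label{cor:Equiv}
\begin{enumerate}[(i)]
\item The functor $M\mapsto\Gamma_\psi(M)$ is an equivalence from the category of $F[Z]$-modules to the category of $G$-modules $V$ generated by $V^{B,\psi}$.
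\item The submodules of $\Gamma_\psi(M)$ are the modules $\Gamma_\psi(M')$ for submodules $M'\subset M$. In particular, the lattice of submodules of $\Gamma_\psi$ is the lattice of ideals of $F[Z]$.
\end{enumerate}
\end{introcor}

Since $F$ is arbitrary, Theorem \ref{thm:Ind} also has a consequence for modular representations of finite groups.

\begin{introcor}[\S \ref{sec:Ded}]\label{cor:Fin}
Fix a split reductive group $\mathbf G$ over $\Z$ and an integer $m$. If $\mathbf G$ has a factor of type $A_1$, let $q$ run over the powers of a fixed prime, and otherwise over all prime powers. Then there exists $q_0$ such that for all $q\geq q_0$, in any representation of $\mathbf G(\F_q)$ over any field, any $m$ non-zero Whittaker vectors with distinct Whittaker data are linearly independent.
\end{introcor}

\subsection{The structure of our proofs}
We may assume that $G$ is simple. Suppose that we have a linear relation between Whittaker vectors. If their Borel subgroups lie in one proper parabolic subgroup, a comparison of characters gives a contradiction (Lemma \ref{lem:Par}). In general, we group the terms according to the maximal parabolic subgroup of a fixed type that contains the Borel subgroup. Our goal is to show that each partial sum vanishes in a suitable module in which the individual terms do not all vanish.

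To that end we move the relation along a general coset of a minimal parabolic subgroup. This gives a functional equation on a plane, or on a three-dimensional space, in which each term is attached to one family of parallel lines. The terms are coupled through the function $c/(\ell_j\ell_{j'})$, where $\ell_j,\ell_{j'}$ are linear forms.

In characteristic zero we apply a valuation to this equation, following an idea of Bergman \cite{Ber} and Bieri--Groves \cite{BG}. We find that $c/(\ell_j\ell_{j'})$ has vanishing alternating sums over the parallelograms in a set of positive density, which contradicts Poincar\'e recurrence. The partial sums are therefore torsion over a unipotent subgroup. In rank at least two we show that the individual terms are not torsion, by passing through the Schubert cells one root at a time. This step uses a variant of the intersection theorems for group rings of nilpotent groups, cf.\ \cite[Chapter 9]{Pas}. In rank one we need additional arguments.

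In positive characteristic we apply a Whittaker functional instead. We show that the resulting equation has no non-zero solutions by counting the values of its coefficients on large finite grids. The grids come from repeated differencing in the manner of van der Corput, and the count uses an observation of Odlyzko \cite{Odl}.

\section{Preliminaries}

\subsection{Notation}\label{subsec:Not}
We identify split algebraic groups with their groups of $k$-points, which are Zariski dense, and refer to \cite{Bor} for their structure theory. A statement holds for \emph{general} $g$ if it holds on a non-empty Zariski open set.

The Whittaker data of $G$ are the same as those of the simply connected cover of its derived group. Theorem \ref{thm:Ind} for a product follows by applying it to the factors in turn. Thus until \S \ref{sec:Ded} we assume that $G$ is simple and simply connected. We argue by contradiction, and fix a $G$-module $V$ and a relation
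\begin{equation}\label{=Rel}
v_1+\dots+v_m=0,\qquad m\geq1,\quad 0\neq v_i\in V^{B_i,\psi_i},
\end{equation}
where the data $(B_i,\psi_i)$ are distinct. Let $U_i$ be the unipotent radical of $B_i$.

Let $B:=B_1=TU$, where $T$ is a split maximal torus. Let $B^-=TU^-$ be the opposite Borel subgroup, $\Delta$ the set of simple roots, and $U_\gamma$ the root subgroups. For $I\subset\Delta$ let $W_I$ be the corresponding subgroup of the Weyl group. For $\alpha\in\Delta$ we identify $\langle U_\alpha,U_{-\alpha}\rangle$ with $\SL_2=\SL_2(k)$ so that $U_\alpha$ is upper triangular, and write
$$u(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad u^-(x):=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad t(y):=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}.$$
Let $x_\alpha:U\to k$ be the homomorphism that sends $u(x)$ to $x$ and kills the other root subgroups. Let $N_\alpha$ be its kernel and put $P_\alpha:=\SL_2\ltimes N_\alpha\subset G$.

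An \emph{invariant mean} on an affine space over $k$ is a translation invariant, finitely additive probability measure defined on all subsets. Such means exist because abelian groups are amenable. Proper affine subspaces have mean zero, since $k$ is infinite.

\subsection{Borel subgroups in a proper parabolic subgroup}

\begin{lemma}\label{lem:Par}
Let $Q\subsetneq G$ be a parabolic subgroup. In any $F[Q]$-module, non-zero Whittaker vectors for distinct data $(C_i,\chi_i)$ with $C_i\subset Q$ are linearly independent.
\end{lemma}
\begin{proof}
Take a minimal dependent family, and replace $Q$ by the smallest parabolic subgroup containing its Borel subgroups. The unipotent radical $U_Q$ acts on the $i$-th vector by $\chi_i$. By minimality of the family, all $\chi_i$ agree on $U_Q$. If $Q$ is a Borel subgroup then the family has one member, which is absurd.

Otherwise let $I$ be the type of $Q$ with respect to $C_1$. It is a non-empty proper set of simple roots. Since $G$ is simple, there is a simple root $\beta\notin I$ such that $I':=\{\alpha\in I\mid\alpha\perp\beta\}$ is different from $I$. Fix $i$ and use a split maximal torus of $C_1\cap C_i$. Then $C_i=\sigma C_1\sigma^{-1}$ with $\sigma\in W_I$. The character $\chi_i$ agrees with $\chi_1$ on $U_\beta\subset U_Q$, so it is non-trivial there. Hence $\sigma^{-1}\beta$ is simple. As $\sigma^{-1}\beta-\beta$ lies in the span of $I$, we get $\sigma\beta=\beta$. Since $-\beta$ is dominant for $I$, its stabilizer in $W_I$ is $W_{I'}$. Thus all $C_i$ lie in the parabolic subgroup of type $I'$ containing $C_1$, contrary to the choice of $Q$.
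\end{proof}

\subsection{Partial sums}
Fix $\alpha\in\Delta$. Let $Q^-\supset B^-$ be the maximal parabolic subgroup whose Levi factor has simple roots $\Delta\setminus\{\alpha\}$. Each $B_i$ lies in a unique conjugate of $Q^-$. Let $Q_1,\dots,Q_r$ be the distinct conjugates that occur, with $B_1\subset Q_1$, and put
$$I_j:=\{i\mid B_i\subset Q_j\},\qquad w_j:=\sum_{i\in I_j}v_i.$$

\begin{lemma}\label{lem:Gen}
There is a non-empty Zariski open set $O=OB\subset G$ such that the following hold for $g\in O$.
\begin{enumerate}[(i)]
\item $g^{-1}B_ig=u_iB^-u_i^{-1}$ for some $u_i\in U$.
\item The group $X_j:=u_iU_{-\alpha}u_i^{-1}\subset P_\alpha$ is the same for all $i\in I_j$.
\item The images $\bar X_1,\dots,\bar X_r$ of these groups in $\SL_2$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be a Borel subgroup. For general $g$ we have $g^{-1}Cg=uB^-u^{-1}$ with a unique $u\in U$. Put $X_C:=uU_{-\alpha}u^{-1}=uU^-u^{-1}\cap P_\alpha$. The image of $X_C$ in $\SL_2$ determines, and is determined by, the value $a_C(g):=x_\alpha(u)$. Note that $a_C$ is a non-constant rational function on $G$.

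The group $U_{-\alpha}$ lies in the unipotent radical of $Q^-$, and thus in that of every Borel subgroup of $Q^-$. Hence if $C$ and $C'$ lie in the same conjugate of $Q^-$ then $X_C\subset X_{C'}$. By symmetry $X_C=X_{C'}$, and so $a_C=a_{C'}$.

We have $a_{hCh^{-1}}(g)=a_C(h^{-1}g)$. Therefore the stabilizer of $a_{B^-}$ under left translations is a proper subgroup containing $Q^-$, and so equals $Q^-$. Thus $a_{B_i}\neq a_{B_{i'}}$ if $i$ and $i'$ lie in different sets $I_j$. It follows that (i)--(iii) define a non-empty open set. It is stable under $B$, since $B$ normalizes $P_\alpha$ and $N_\alpha$.
\end{proof}

For $i\in I_j$, the group $X_j$ acts on $g^{-1}v_i$ by a non-trivial character, because it is a simple root subgroup of $g^{-1}B_ig$. Note also that $\bar X_j\neq U_\alpha$.

Given any distinct conjugates $\bar X_1,\dots,\bar X_r$ of $U_\alpha$ in $\SL_2$, let $\ell_j$ be a non-zero $\bar X_j$-invariant linear form on $k^2$. These forms are pairwise non-proportional. For $h\in\SL_2$ with columns $\xi,\xi'$ such that $\ell_j(\xi)\neq0$, put $b_j(h):=\ell_j(\xi')/\ell_j(\xi)$. Then for $x\in\bar X_j$, $s\in k$ and $j\neq j'$ we have
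\begin{equation}\label{=b}
b_j(xhu(s))=b_j(h)+s,\qquad b_j(h)-b_{j'}(h)=\frac{c_{jj'}}{\ell_j(\xi)\ell_{j'}(\xi)},
\end{equation}
with constants $c_{jj'}\in k^\times$. The second formula follows from $\det h=1$.

\subsection{Eigenvectors and valuations}\label{subsec:Val}

\begin{lemma}\label{lem:Synd}
Let an abelian group $X$ act linearly on $V$, let $w$ be a sum of at most $m$ eigenvectors of $X$, and let $V_0$ be a subspace not containing $w$. Then $X$ is covered by $m$ translates of the set $\{x\mid xw\notin V_0\}$.
\end{lemma}
\begin{proof}
Choose $x_1,\dots,x_m$ such that the $x_aw$ span $F[X]w$. For any $x\in X$ the vectors $xx_aw$ span the same space, so one of them is not in $V_0$.
\end{proof}

Let $K$ be a division algebra over $F$ with a valuation $\nu$ that is trivial on $F$. We extend $\nu$ to any left $K$-vector space by choosing a basis and taking the minimum over the coordinates, with $\nu(0)=\infty$. We will use two properties of this extension. First, if vectors that are not all zero add up to zero, then the minimum of their valuations is attained at least twice. Second, $\nu$ takes at most $m$ finite values on an $F$-subspace of dimension at most $m$.

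\section{Proof of Theorem \ref{thm:Ind} in positive characteristic}\label{sec:p}

Let $\charc k=p>0$. Characters of $k$ take values in the group of $p$-th roots of unity of $F$. Since $\psi_1$ is non-trivial, $\charc F\neq p$. By a \emph{polynomial phase} on $k^2$ we mean a finite product of functions $\theta\circ P$, where $\theta$ is a character of $k$ and $P$ is a polynomial. The following statement about $\SL_2$ is proven in \S \ref{subsec:PfPlane}.

\begin{proposition}\label{prop:Plane}
Let $\bar X_1,\dots,\bar X_r$ be distinct conjugates of $U_\alpha$ in $\SL_2$, let $\eta$ be a character of $k$, and let $q_1,\dots,q_r$ be polynomial phases. Let $f_j$ be a sum of at most $m$ functions $f_{j,a}:\SL_2\to F$ satisfying
$$f_{j,a}(xhu(s))=\theta_{j,a}(x)f_{j,a}(h)\eta(s)\qquad(x\in\bar X_j,\ s\in k),$$
where the $\theta_{j,a}$ are non-trivial characters. Suppose that $\sum_jq_j(\xi)f_j(h)=0$ for all $h$, where $\xi$ is the first column of $h$. Then $f_j(h)=0$ whenever $\ell_j(\xi)\neq0$.
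\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Ind} in case (a)]
The group $U$ is a locally finite $p$-group. Averaging against $\psi_1^{-1}$ over its finite subgroups shows that $v_1$ is not in the span of the vectors $uv-\psi_1(u)v$, $u\in U$, $v\in V$. Hence there is a linear form $\Lambda$ on $V$ with $\Lambda(uv)=\psi_1(u)\Lambda(v)$ and $\Lambda(v_1)\neq0$. Put $W_i(g):=\Lambda(g^{-1}v_i)$. Then $\sum W_i=0$ and $W_1\neq0$. Under left translations, $W_i$ is a Whittaker vector for $(B_i,\psi_i)$.

Let $g\in O$, and write $X_j=n_j\bar X_jn_j^{-1}$ with $n_j\in N_\alpha$. For $i\in I_j$ and $h\in\SL_2$ we have
$$W_i(gh)=\psi_1(h^{-1}n_jh)\,W_i(gn_jh).$$
For $\beta\in\Delta$, the function $x_\beta(h^{-1}n_jh)$ is regular and right $U_\alpha$-invariant, so it is a polynomial in $\xi$. Thus the first factor is a polynomial phase. The second factor has the equivariance required in Proposition \ref{prop:Plane}. Applying the proposition at $h=1$ we obtain
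\begin{equation}\label{=Wj}
\sum_{i\in I_j}W_i(g)=0\quad\text{for all } j \text{ and all } g\in O.
\end{equation}

The image in $G/B$ of the support of $W_i$ is $U_i$-stable, so it is a union of Schubert cells for $B_i$. Among the cells that occur, for all $i$, choose one of maximal dimension. Let $S$ be its closure and $Q\subset G$ the stabilizer of $S$. Call a function on $G$ \emph{negligible} if the image of its support meets $S$ in a subset that is not Zariski dense in $S$. Functions modulo negligible ones form a $Q$-module. Let $\overline W_i$ be the class of $W_i$. Some $\overline W_i$ is non-zero. Moreover, if $\overline W_i\neq0$ then by maximality $S$ is the closure of a cell for $B_i$, and so $B_i\subset Q$.

If $S\neq G/B$ then $Q$ is a proper parabolic subgroup, and $\sum\overline W_i=0$ contradicts Lemma \ref{lem:Par}. If $S=G/B$ then $Q=G$, and \eqref{=Wj} gives $\sum_{i\in I_j}\overline W_i=0$ for each $j$. This contradicts Lemma \ref{lem:Par} for one of the groups $Q_j$.
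\end{proof}

\subsection{Grids}
Let $\lambda_1,\dots,\lambda_L\in k$ and $D\geq1$. Put $\Omega:=(\F_p^D)^L$, with elements $\omega=(\omega_1,\dots,\omega_L)$. For parameters $\tau=(\tau_0,\tau_{l,i})\in k^{1+LD}$ define
$$y_\omega:=\tau_0+\sum_{l,i}\omega_{l,i}\tau_{l,i},\qquad z_\omega:=-\sum_{l,i}\lambda_l\,\omega_{l,i}\tau_{l,i}.$$
We call this the \emph{grid} for $\lambda_1,\dots,\lambda_L$. By construction,
\begin{equation}\label{=Grid}
z_\omega+\lambda_ly_\omega\ \text{ does not depend on }\omega_l.
\end{equation}

\begin{lemma}\label{lem:Onto}
Let $\chi$ be a homomorphism of $k$ onto a finite group $\Phi$. For general $\tau$, all $y_\omega$ are non-zero and the map $s\mapsto(\chi(s/y_\omega))_\omega$ from $k$ to $\Phi^\Omega$ is onto.
\end{lemma}
\begin{proof}
The group $\operatorname{Hom}(k,\F_p)$ is a $k$-vector space via $(ce)(s):=e(cs)$. If the map is not onto then $\sum_\omega y_\omega^{-1}e_\omega=0$ for some $e_\omega\in\operatorname{Hom}(k,\F_p)$ that factor through $\chi$ and are not all zero. There are finitely many such families $(e_\omega)$. The $y_\omega$ are pairwise non-proportional linear forms in $\tau$, so the rational functions $y_\omega^{-1}$ are linearly independent over $k$. Thus each family excludes only a proper closed set of parameters.
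\end{proof}

The next lemma says that the values of characters at the points $1/(s+\lambda_l)$ cannot always restrict the value of a character at $s$.

\begin{lemma}\label{lem:Poles}
Let $\chi$ be a homomorphism of $k$ onto a finite group $\Phi$. Let $\theta_1,\dots,\theta_L$ be characters of $k$ and put $\kappa(s):=\big(\theta_l(1/(s+\lambda_l))\big)_{l}$. Suppose that subsets $\Phi_c\subset\Phi$, indexed by the values $c$ of $\kappa$, satisfy $\chi(s)\in\Phi_{\kappa(s)}$ for all but finitely many $s$. Then $\Phi_c=\Phi$ for some $c$.
\end{lemma}
\begin{proof}
Take a grid for $\lambda_1,\dots,\lambda_L$ as in Lemma \ref{lem:Onto}, and put $s_\omega:=(s+z_\omega)/y_\omega$. Every element of $\Phi^\Omega$ equals $(\chi(s_\omega))_\omega$ for infinitely many $s$. On the other hand,
$$\frac1{s_\omega+\lambda_l}=\frac{y_\omega}{s+z_\omega+\lambda_ly_\omega}.$$
By \eqref{=Grid}, this is an affine function of $\omega_l\in\F_p^D$ when the other components of $\omega$ are fixed. Its composition with $\theta_l$ is therefore one of at most $p^{D+1}$ functions. Hence the family $(\kappa(s_\omega))_\omega$ takes at most $p^{L(D+1)|\Omega|/p^D}$ values as $s$ varies. If all $\Phi_c$ are proper subsets, we get
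$$|\Phi|^{|\Omega|}\leq p^{L(D+1)|\Omega|/p^D}\,(|\Phi|-1)^{|\Omega|}.$$
This fails for large $D$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Plane}}\label{subsec:PfPlane}
We may assume that $r\geq2$, that no $f_j$ is zero, and that for each $j$ the characters $\theta_{j,a}$ are distinct. For $y\in k^\times$, the set $\{h\mid\ell_j(\xi)=y\}$ is a single $(\bar X_j,U_\alpha)$-double coset. Let $A_j$ be the set of $y\in k^\times$ such that some $f_{j,a}$ is non-zero on this double coset. We have to show that the $A_j$ are empty.

Use the coordinates $y:=\ell_1$, $z:=\ell_2$ on $k^2$, and scale the forms so that $\ell_j=z+\lambda_jy$ for $j\geq2$. For $\xi=(y,z)$ with $y\neq0$ let $h(\xi)\in\SL_2$ be the element with first column $\xi$ and $b_1(h(\xi))=0$. The group $\bar X_1$ acts on $z/y$ by translations, and $\bar X_j$ acts on $y/\ell_j$ by translations for $j\geq2$. This identifies each $\bar X_j$ with $k$. By \eqref{=b} there are functions $\varphi_{j,a}$ on $k^\times$, supported in $A_j$, such that
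\begin{align*}
f_{1,a}(h(\xi))&=\varphi_{1,a}(y)\,\theta_{1,a}(z/y),\\
f_{j,a}(h(\xi))&=\varphi_{j,a}(\ell_j)\,\theta_{j,a}(y/\ell_j)\,\eta\big(c_{j1}/(y\ell_j)\big)\qquad(j\geq2,\ \ell_j\neq0).
\end{align*}
Thus, wherever all $\ell_j$ are non-zero,
\begin{equation}\label{=Web}
\sum_a\varphi_{1,a}(y)\theta_{1,a}\Big(\frac zy\Big)=-\sum_{j\geq2}\sum_a\frac{q_j(\xi)}{q_1(\xi)}\,\theta_{j,a}\Big(\frac y{\ell_j}\Big)\eta\Big(\frac{c_{j1}}{y\ell_j}\Big)\varphi_{j,a}(\ell_j).
\end{equation}

\begin{lemma}\label{lem:Null}
$\mu(A_j)=0$ for every $j$ and every invariant mean $\mu$ on $k$.
\end{lemma}
\begin{proof}
The statement is not affected by scaling $\ell_j$, so by symmetry we may take $j=1$. Let $\Psi$ be the image of the homomorphism $\chi_0:=(\theta_{1,a})_a$. Take a grid for $\lambda_2,\dots,\lambda_r$ such that
$$\chi:k\to\Phi:=\Psi^\Omega,\qquad\chi(s):=(\chi_0(s/y_\omega))_\omega$$
is onto. Let $b$ be the number of $\omega$ with $y_\omega\in A_1$. Define $E:\Phi\to F^\Omega$ by
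$$E(Y)_\omega:=\sum_a\varphi_{1,a}(y_\omega)\,\theta_{1,a}(z_\omega/y_\omega)\,Y_{\omega,a}.$$
The coordinate $E(Y)_\omega$ depends only on $Y_\omega$. It is non-constant if $y_\omega\in A_1$, since the $\theta_{1,a}$ are distinct non-trivial characters. A vector in a given subspace $H\subset F^\Omega$ is determined by a fixed set of $\dim H$ coordinates. Fixing $Y_\omega$ for these coordinates, we see that
\begin{equation}\label{=Odl}
|E^{-1}(H)|\leq|\Phi|\,(1-1/|\Psi|)^{b-\dim H}.
\end{equation}

Now evaluate \eqref{=Web} at the points $\xi_\omega:=(y_\omega,z_\omega+s)$, which is possible for all but finitely many $s$. The left-hand sides form the vector $E(\chi(s))$. Let $\kappa(s)$ be the list of all the factors $\theta_{j,a}(\cdot)$ and $\eta(\cdot)$ on the right-hand sides. It has the form considered in Lemma \ref{lem:Poles}. Let $\rho(s):=(q_j(\xi_\omega))_{j,\omega}$. If $e$ bounds the degrees of the polynomials in the phases $q_j$, then the exponent of $q_j(\xi_\omega)$ with respect to a fixed primitive $p$-th root of unity is a polynomial in $\omega$ of degree at most $e$. So $\rho$ takes at most $R:=p^{r(rD+1)^e}$ values.

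By \eqref{=Grid}, $\varphi_{j,a}(\ell_j(\xi_\omega))$ does not depend on $\omega_j$. Regarding these values as free variables, we see that $E(\chi(s))$ lies in a subspace $H(\kappa(s),\rho(s))\subset F^\Omega$ which depends only on $\kappa(s)$ and $\rho(s)$ and has dimension at most $d:=rm|\Omega|/p^D$. Apply Lemma \ref{lem:Poles} to the sets $\Phi_c:=\bigcup_\rho E^{-1}(H(c,\rho))$. One of them equals $\Phi$, and \eqref{=Odl} gives $1\leq R(1-1/|\Psi|)^{b-d}$. Since $|\Omega|\geq p^D$, we obtain
$$\frac b{|\Omega|}\leq\varepsilon_D:=\frac{rm+|\Psi|\log R}{p^D}.$$
This holds for general $\tau$. Fix the $\tau_{l,i}$ so that it holds for all but finitely many $\tau_0$, and integrate over $\tau_0$ with respect to $\mu$. We get $\mu(A_1)\leq\varepsilon_D$, and $\varepsilon_D\to0$ as $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Plane}]
Suppose that $y\in A_1$. By linear independence of characters, the left-hand side of \eqref{=Web} is non-zero for some $z$. It is then non-zero on a coset of a subgroup of finite index in $k$, and such a coset has positive mean. For each $z$ in this coset there is $j\geq2$ with $z+\lambda_jy\in A_j\cup\{0\}$. This contradicts Lemma \ref{lem:Null}. Thus $A_1$ is empty, and by symmetry so is every $A_j$.
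\end{proof}

\section{Proof of Theorem \ref{thm:Ind} in characteristic zero and higher rank}\label{sec:0}

From now until \S \ref{sec:Ded} let $\charc k=0$. A unipotent subgroup $N\subset G$ is torsion-free and nilpotent, so $F[N]$ is an Ore domain, see \cite[Chapter 13]{Pas}. Let $K$ be its division ring of fractions. Call $v\in V$ \emph{$N$-torsion} if it is killed by a non-zero element of $F[N]$. These vectors form the kernel of the map $V\to K\otimes_{F[N]}V$.

If $G$ has rank at least two, choose $\alpha,\beta\in\Delta$ with $\langle\beta,\alpha^\vee\rangle=-1$, define the partial sums $w_j$ using $\alpha$, and put $N:=N_\beta$. If $G=\SL_2$, put $N:=U$. We will need the following two propositions.

\begin{proposition}[\S \ref{subsec:PfTor}]\label{prop:Tor}
For $g\in O$, all the vectors $g^{-1}w_j$ are $N$-torsion.
\end{proposition}

\begin{proposition}[\S \ref{subsec:PfFree}]\label{prop:Free}
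Let $\beta\in\Delta$. A non-zero Whittaker vector for a Borel subgroup opposite to $B$ is not $N_\beta$-torsion.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Ind} in case (b)]
Let $V'$ be the set of $v\in V$ such that $g^{-1}v$ is $N$-torsion for general $g$. This is a $G$-submodule, and it contains all $w_j$ by Proposition \ref{prop:Tor}. Lemma \ref{lem:Par}, applied to $Q_j$ and $V/V'$, shows that it contains all $v_i$. But $g^{-1}B_ig$ is opposite to $B$ for $g\in O$, and this contradicts Proposition \ref{prop:Free}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Tor}}\label{subsec:PfTor}
We first describe $P_\alpha/N$. If $G=\SL_2$, let $n:=2$ and let $P_\alpha=\SL_2$ act on $k^2$. Otherwise let $n:=3$. The $\alpha$-string through $\beta$ consists of $\beta$ and $\alpha+\beta$, so the quotient of $N_\alpha$ by its other root subgroups is the two-dimensional irreducible representation of $\SL_2$. Thus $P_\alpha$ maps onto the group of matrices
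$$\begin{pmatrix}h&0\\ *&1\end{pmatrix}\in\SL_3(k),\qquad h\in\SL_2,$$
with $U_\beta$ and $U_{\alpha+\beta}$ corresponding to the entries $(3,1)$ and $(3,2)$. This gives an action on $k^3$.

In both cases $N$ is the stabilizer of the first basis vector $\zeta_0\in k^n$. The orbit of $\zeta_0$ consists of all vectors with non-zero projection to $k^2$. We regard the $\ell_j$ as forms on $k^n$ through this projection. Being conjugate to $U_{-\alpha}$, the group $X_j$ acts by the transvections $\zeta\mapsto\zeta+s\ell_j(\zeta)e_j$, $s\in k$, for a vector $e_j$ with non-zero projection to $k^2$. We have
$$\ell_j(e_j)=0,\qquad\ell_{j'}(e_j)\neq0\ \text{ for } j'\neq j,\qquad\ell_j(\zeta_0)\neq0.$$

Choose a total order on the additive group of $k$. The homomorphism $x_\alpha:N\to k$ makes $F[N]$ a $k$-graded domain. The lowest degree is then a valuation $\nu$ with values in $k$. Extend it to $K$, and to $K\otimes_{F[N]}V$ as in \S \ref{subsec:Val}. For $v\in V$ and $x\in N$ we have $\nu(xv)=x_\alpha(x)+\nu(v)$, and $\nu(v)=\infty$ exactly when $v$ is $N$-torsion.

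Fix $g\in O$ and put $w_j':=g^{-1}w_j$. This is a sum of at most $m$ eigenvectors of $X_j$. View $b_j$ as a function on $P_\alpha$. For $\zeta=h\zeta_0$ with $h\in P_\alpha$ and $\ell_j(\zeta)\neq0$, define
$$\delta_j(\zeta):=\nu(h^{-1}w_j')+b_j(h)\in k\cup\{\infty\}.$$
By \eqref{=b} this does not depend on the choice of $h$. The line $\zeta+ke_j$ equals $X_jh\zeta_0$, and $b_j$ is constant on $X_jh$. Hence $\delta_j$ takes at most $m$ finite values on this line. Let $A_j$ be the set where $\delta_j$ is defined and finite, and let $A:=\bigcup A_j$. For $\zeta\in A_j$ let $\iota_j(\zeta)\in\{1,\dots,m\}$ be the position of $\delta_j(\zeta)$ among the finite values of $\delta_j$ on $\zeta+ke_j$, listed in increasing order.

We have $\sum_jh^{-1}w'_j=0$. So if $\zeta\in A$ and all $\ell_j(\zeta)$ are non-zero, there are $j\neq j'$ such that
\begin{equation}\label{=Trop}
\zeta\in A_j\cap A_{j'}\quad\text{and}\quad\delta_j(\zeta)-\delta_{j'}(\zeta)=\frac{c_{jj'}}{\ell_j(\zeta)\ell_{j'}(\zeta)}.
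\end{equation}

Suppose that the proposition fails, so that $\zeta_0\in A$. Choose a maximal subspace $L\subset k^n$ with the property that $\mu(A)>0$ for some invariant mean $\mu$ on $\zeta_0+L$, and fix such a $\mu$. This is possible since the zero subspace has this property.

We claim that $\mu(A_j)>0$ implies $e_j\in L$. Indeed, let $\mu_0$ be an invariant mean on $k$. Then
$$\mu'(S):=\int\mu_0\big(\{s\mid\zeta+se_j\in S\}\big)\,d\mu(\zeta)$$
is an invariant mean on $\zeta_0+L+ke_j$. By Lemma \ref{lem:Synd}, for $S=A_j$ the integrand is at least $1/m$ on $A_j$. So $\mu'(A_j)>0$, and the claim follows from the maximality of $L$.

The hyperplanes $\ell_j=0$ do not contain $\zeta_0$, so they have $\mu$-mean zero. Hence there is a set $C$ with $\mu(C)>0$ on which \eqref{=Trop} holds with fixed $j,j'$, and on which $\iota_j$ and $\iota_{j'}$ are constant. By the claim, $e_j,e_{j'}\in L$. Among infinitely many translates of a set of positive mean, some two intersect in positive mean. Using this twice, we find $s,s'\in k^\times$ and a parallelogram
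$$\zeta,\quad\zeta+se_j,\quad\zeta+s'e_{j'},\quad\zeta+se_j+s'e_{j'}$$
in $C$. The function $\delta_j$ takes equal values at the ends of each side parallel to $e_j$, and similarly for $\delta_{j'}$. The alternating sum of \eqref{=Trop} over the four vertices is therefore
$$0=c_{jj'}\left(\frac1{\ell_j(\zeta)}-\frac1{\ell_j(\zeta+s'e_{j'})}\right)\left(\frac1{\ell_{j'}(\zeta)}-\frac1{\ell_{j'}(\zeta+se_j)}\right).$$
All three factors are non-zero, which is a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:Free}}\label{subsec:PfFree}
For a Borel subgroup $C$ put $V_C:=\bigoplus_\psi V^{C,\psi}$. For an element $\sigma$ of the Weyl group, let $C_\sigma:=\sigma B\sigma^{-1}$ and let $\cC_\sigma$ be its orbit under conjugation by $U$. The stabilizer of $C_\sigma$ in $U$ is $Y:=U\cap\sigma U\sigma^{-1}$. If $\gamma\in\Delta$ and $U_\gamma\not\subset Y$, then $s_\gamma\sigma$ is shorter than $\sigma$ and $U_\gamma$ fixes $C_{s_\gamma\sigma}$. Since $s_\gamma$ normalizes $N_\gamma$, in this case
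\begin{equation}\label{=Cell}
N_\gamma\cdot C_\sigma=s_\gamma\cdot\cC_{s_\gamma\sigma}.
\end{equation}
Consider the external direct sum $M:=\bigoplus_{C\in\cC_\sigma}V_C$ as a $U$-module. Let $H_0$ be the normalizer of $Y$ in $U$.

\begin{lemma}\label{lem:Int}
Every non-zero $U$-submodule of $M$ contains a non-zero vector supported on $H_0\cdot C_\sigma$.
\end{lemma}
\begin{proof}
Since $U$ is nilpotent, there is a chain $H_0\lhd H_1\lhd\dots\lhd H_l=U$. Let $M_i\subset M$ consist of the vectors supported on $H_i\cdot C_\sigma$. Note that $M_0$ is spanned by eigenvectors of $Y$. Conversely, every eigenvector of $Y$ lies in $M_0$. Indeed, its support is finite and $Y$-stable. As $Y$ is divisible, it fixes each point $u\cdot C_\sigma$ of the support. Then $Y\subset uYu^{-1}$, and comparing dimensions gives $u\in H_0$.

We show by induction on $i$ that every non-zero $H_i$-submodule of $M_i$ meets $M_0$ non-trivially. Let $S\subset M_{i+1}$ be a non-zero $H_{i+1}$-submodule. As an $H_i$-module, $M_{i+1}=\bigoplus xM_i$, where $x$ runs over $H_{i+1}/H_i$. Choose a minimal set of summands whose sum has non-zero intersection $S'$ with $S$. After a translation we may assume that $M_i$ is one of them. By minimality, the projection $S'\to M_i$ is injective. By the induction hypothesis its image meets $M_0$ non-trivially, and therefore contains an eigenvector of $Y$. Its preimage in $S'$ is an eigenvector of $Y$ as well, and so lies in $M_0$.
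\end{proof}

\begin{lemma}\label{lem:Cell}
If $\sigma$ is not the longest element $\sigma_0$, then the sum of the subspaces $V_C\subset V$ over $C\in\cC_\sigma$ is direct.
\end{lemma}
\begin{proof}
We use induction on the length of $\sigma$. The set $I:=\{\gamma\in\Delta\mid U_\gamma\not\subset Y\}$ is different from $\Delta$. Suppose first that $Y$ is normal in $U$. Then $Y$ contains the normal subgroup generated by the $U_\gamma$ with $\gamma\in\Delta\setminus I$, which is the unipotent radical of the standard parabolic subgroup of type $I$. Hence $\sigma\in W_I$, all members of $\cC_\sigma$ lie in this parabolic subgroup, and Lemma \ref{lem:Par} applies.

Otherwise $H_0$ is a proper closed $T$-stable subgroup of $U$. It is a product of root subgroups and misses some simple one, so $Y\subset H_0\subset N_\gamma$ for some $\gamma\in I$. If the map $M\to V$ is not injective, then by Lemma \ref{lem:Int} its kernel contains a non-zero vector supported on $N_\gamma\cdot C_\sigma$. By \eqref{=Cell} this contradicts the induction hypothesis.
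\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Free}]
Since $U$ normalizes $N_\beta$, we may assume that the Borel subgroup is $B^-=C_{\sigma_0}$. Let $v$ be the Whittaker vector. The vectors $xv$, $x\in N_\beta$, lie in the spaces $V_C$ for distinct $C\in N_\beta\cdot C_{\sigma_0}$. By \eqref{=Cell} and Lemma \ref{lem:Cell} they are linearly independent.
\end{proof}

\section{Proof of Theorem \ref{thm:Ind} for $\SL_2$}\label{sec:SL2}

Let $G=\SL_2$ and $\charc k=0$. The groups $Q_j$ are now the distinct Borel subgroups in \eqref{=Rel}, and $Q_1=B$ is upper triangular. In this section $X_j=\bar X_j$ denotes the unipotent radical of $Q_j$ itself, and $\ell_j,b_j$ are defined accordingly. By Lemma \ref{lem:Par} all $w_j$ are non-zero, so $r\geq2$.

\subsection{Algebraic extensions of $\Q$}
Assume (c). Choose a number field $k_0\subset k$ over which all $Q_j$ and $\ell_j$ are defined. Let $n$ be its degree and $\cO$ its ring of integers. A finite version of the argument in \S \ref{subsec:PfTor} gives the following strengthening of Proposition \ref{prop:Tor}.

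\begin{lemma}\label{lem:LocFin}
Let $h_0\in\SL_2(k_0)$ have first column $\xi_0$, with $\ell_j(\xi_0)\neq0$ for all $j$. Then $h_0^{-1}w_1$ lies in a finite-dimensional subspace stable under $u(\Z)$.
\end{lemma}
\begin{proof}
Choose non-zero vectors $e_j\in k_0^2$ with $\ell_j(e_j)=0$. After multiplying them by a suitable integer, none of the forms $\ell_j$ vanishes anywhere on $\xi_0+\sum_j\cO e_j$. Fix a $\Z$-basis of $\cO$. For a large integer $D$ let $\cO_D$ be the set of elements with coordinates in $\{0,\dots,D-1\}$, and put $\Omega:=\xi_0+\sum_j\cO_De_j$. For each $j$, every point of $\Omega$ lies in a set of the form $\xi+\cO_De_j\subset\Omega$, which we call a \emph{$j$-segment}. In coordinates, $\ell_j(\Omega)$ is contained in a product of $n$ sets of size $\ll D$. All implied constants below depend only on $m$, the basis of $\cO$, and the $\ell_j$ and $e_j$.

For $\xi\in\Omega$ choose $h_\xi\in\SL_2(k_0)$ with first column $\xi$, with $h_{\xi_0}=h_0$. Put $\varphi_j(\xi):=u(b_j(h_\xi))h_\xi^{-1}w_j$. By \eqref{=b}, on each line in the direction $e_j$ the function $s\mapsto\varphi_j(\xi+se_j)$ is a combination of at most $m$ characters of $k_0$ with coefficients in $V$. Let $H\subset k_0$ be the subgroup generated by $\cO$ and all $b_j(h_\xi)$, and let $M$ be the $F[u(H)]$-module generated by all $\varphi_j(\xi)$. It suffices to show that $\dim_FM<\infty$ when $D$ is large.

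Suppose not. Then the support of $M$ contains a non-maximal prime ideal. Let $\kappa$ be its residue field. We have $M\otimes\kappa\neq0$, and some $u(x)$ is transcendental over $F$ in $\kappa$. So $\kappa$ has a real valuation $\nu$, trivial on $F$, such that $\chi(x):=\nu(u(x))$ is not identically zero. Extend $\chi$ to a $\Q$-linear map $k_0\to\R$, extend $\nu$ to $M\otimes\kappa$, and put $\delta_j(\xi):=\nu(\varphi_j(\xi))$. Let $A_j\subset\Omega$ be the set where $\delta_j$ is finite. The set $A:=\bigcup A_j$ is non-empty. As in \S \ref{subsec:PfTor}, $\delta_j$ takes at most $m$ finite values on each line in the direction $e_j$, which defines $\iota_j$. Likewise, each $\xi\in A$ satisfies, for some $j\neq j'$,
\begin{equation}\label{=Trop2}
\xi\in A_j\cap A_{j'}\quad\text{and}\quad\delta_j(\xi)-\delta_{j'}(\xi)=\chi\left(\frac{c_{jj'}}{\ell_j(\xi)\ell_{j'}(\xi)}\right).
\end{equation}

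In each of the $n$ coordinates of a $j$-segment, $\varphi_j$ satisfies a linear recurrence over $F$ of order at most $m$ with non-zero extreme coefficients. A solution with $m$ consecutive zeros vanishes identically. Hence a $j$-segment that meets $A_j$ has at least $\lfloor D/m\rfloor^n$ points in $A_j$. Take such a segment. By \eqref{=Trop2}, for some $j'\neq j$ it has $\gg D^n$ points in $A_{j'}$. The $j'$-segments through these points lie on distinct lines, so $|A|\gg D^{2n}$.

Choose $C\subset A$ with $|C|\gg D^{2n}$ on which \eqref{=Trop2} holds with a fixed pair $j,j'$ and on which $\iota_j,\iota_{j'}$ are constant. Regard the points of $C$ as the edges of a bipartite graph with vertex sets $\ell_j(\Omega)$ and $\ell_{j'}(\Omega)$. By two applications of the Cauchy--Schwarz inequality, there are $\gg D^{4n}$ quadruples $(y,y',z,z')$ such that both $y$ and $y'$ are joined to both $z$ and $z'$. For each of them the alternating sum of \eqref{=Trop2} gives
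$$\chi\big(c_{jj'}(1/y-1/y')(1/z-1/z')\big)=0.$$
Multiplied by the norm of $yy'zz'$, the left-hand side becomes a real polynomial of degree at most $4n$ in the $4n$ coordinates. This polynomial is non-zero, since the argument of $\chi$ takes all values in $k_0$. So it vanishes on $\ll D^{4n-1}$ of our quadruples, uniformly in $\chi$. This is a contradiction for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ind} in case (c)]
Let $E$ be the span of $u(\Q)w_1$. It is spanned by finitely many vectors $u(a_l)w_1$, and also by the vectors $u(a_l+a)w_1$ for any $a\in\Q$. We may thus assume that no $\ell_j$ vanishes at any of the points $(-a_l,1)$. Lemma \ref{lem:LocFin} for $h_0=u(-a_l)\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ then shows that the space $\widehat E:=\sum_{b\in\Z}u^-(b)E$ has finite dimension $d$.

For $0\neq\xi\in\Q^2$ put $E_\xi:=hE$, where $h\in\SL_2(\Q)$ is any element with first column $\xi$. Then $\widehat E=\sum_{b\in\Z}E_{(1,b)}$. Let $c$ be a positive integer. The space $t(c)\widehat E$ contains $E_{(c,0)}$ and is stable under $u^-(1/c)$, which maps $E_{(c,b)}$ to $E_{(c,b+1)}$. By the Cayley--Hamilton theorem,
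$$t(c)E=E_{(c,0)}\subset\sum_{b=1}^dE_{(c,b)}\subset\sum_{b=1}^d\begin{pmatrix}0&-1/b\\b&0\end{pmatrix}\widehat E.$$
The last inclusion holds because the displayed matrix maps $(1,-bc)$ to $(c,b)$. The right-hand side does not depend on $c$. Thus the vectors $t(c)w_1$ span a finite-dimensional subspace of $\bigoplus_\psi V^{B,\psi}$, and such a subspace involves only finitely many $\psi$. However, $t(c)w_1$ has a non-zero component with character $u(x)\mapsto\psi_1(u(x/c^2))$, and these characters are distinct for distinct $c$. This is a contradiction.
\end{proof}

\subsection{Archimedean fields}

\begin{proof}[Proof of Theorem \ref{thm:Ind} in case (d)]
Let $\mathfrak m$ be the kernel of $\psi_1:\C[U]\to\C$ and let $V_{\mathfrak m}$ be the localization of $V$ at $\mathfrak m$. Let $A_j$ be the set of first columns of those $h\in\SL_2$ for which $h^{-1}w_j$ is non-zero in $V_{\mathfrak m}$. This condition depends only on the first column. Since $\sum w_j=0$, a point of one of the sets $A_j$ lies in another one as well.

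We claim that $\ell_j(A_j)$ has Lebesgue measure zero. The space $E_j:=\C[X_j]w_j$ is spanned by finitely many translates of $w_j$. By Proposition \ref{prop:Tor}, for general $g$ the space $g^{-1}E_j$ is killed by a non-zero element $\sum c_au(x_a)$ of $\C[U]$. Fix such a $g$, whose first column $\xi_0$ satisfies $\ell_j(\xi_0)\neq0$. If $h$ has first column $\xi$ and $y:=\ell_j(\xi)/\ell_j(\xi_0)$ is non-zero, then $h\in X_jg\,t(y)U$. So $h^{-1}w_j$ is killed by $\sum c_au(x_a/y^2)$. Thus $\xi\in A_j$ forces
$$\sum_ac_a\psi_1(u(x_a/y^2))=0.$$
The left-hand side is a non-trivial combination of distinct continuous characters of $k$, evaluated at $y^{-2}$. Such a combination is a non-zero real analytic function, and the claim follows.

The vector $w_1$ is non-zero in $V_{\mathfrak m}$, because it has a non-zero $\psi_1$-component. So $(1,0)\in A_j$ for some $j\neq1$. Consider the affine line $L:=X_j\cdot(1,0)$. By Lemma \ref{lem:Synd} it is covered by finitely many translates of $A_j\cap L$. On the other hand, $A_j\cap L\subset\bigcup_{j'\neq j}A_{j'}\cap L$. This set has measure zero in $L$ by the claim, since each $\ell_{j'}:L\to k$ with $j'\neq j$ is an affine isomorphism. This is a contradiction.
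\end{proof}

\section{Proof of Theorem \ref{thm:Irr} and Corollaries \ref{cor:Equiv} and \ref{cor:Fin}}\label{sec:Ded}

We return to an arbitrary split reductive $G$.

\begin{proof}[Proof of Corollary \ref{cor:Equiv}]
A non-trivial character of $k$ is not invariant under multiplication by any scalar other than $1$. Hence the stabilizer of $(B,\psi)$ in $G$ is $ZU$. The summands in $\Gamma_\psi(M)=\bigoplus_{g\in G/ZU}gM$ therefore consist of Whittaker vectors for distinct data. Theorem \ref{thm:Ind} now has two consequences. First, $\Gamma_\psi(M)^{B,\psi}=M$. Second, for any $G$-module $V$ and any $Z$-submodule $M\subset V^{B,\psi}$, the natural map $\Gamma_\psi(M)\to V$ is injective. This proves (i), with inverse functor $V\mapsto V^{B,\psi}$.

For (ii), let $S\subset\Gamma_\psi(M)$ be a submodule and put $M':=S\cap M$. Then $M/M'$ embeds in $\Gamma_\psi(M)/S$. So the surjection $\Gamma_\psi(M/M')\to\Gamma_\psi(M)/S$ is injective, and $S=\Gamma_\psi(M')$.
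\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Irr}]
Irreducibility is the case $M=\omega$ of Corollary \ref{cor:Equiv}(ii). Conjugate data clearly give isomorphic modules. Conversely, $\Gamma_{\psi,\omega}$ has central character $\omega$ and is spanned by Whittaker vectors for the conjugates of $(B,\psi)$. By Theorem \ref{thm:Ind} it has no non-zero Whittaker vectors for any other datum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Fin}]
Suppose that there are counterexamples $V_q$, over fields $F_q'$, for infinitely many $q$. Take the ultraproducts $k$, $F$ and $V$ of the $\F_q$, $F_q'$ and $V_q$ with respect to a non-principal ultrafilter. Then $k$ is infinite, the ultraproduct of the groups $\mathbf G(\F_q)$ is $\mathbf G(k)$, and (a) or (b) holds. The Whittaker data give $m$ distinct Whittaker data of $\mathbf G(k)$. The vectors give $m$ non-zero, linearly dependent Whittaker vectors in $V$ for these data. This contradicts Theorem \ref{thm:Ind}.
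\end{proof}

\end{document}
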